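\documentclass[reqno,12pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lr}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

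\title[Quantum volume bounds for $\Z_2$-topological insulators]{Quantum volume bounds for three-dimensional $\Z_2$-topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum volume of a band insulator is the volume of its Brillouin zone in the quantum metric. Wu and Yan proved that it is at least $\pi^2/\sqrt2$ for three-dimensional strong topological insulators with four bands, and asked what happens with more bands. We prove a lower bound for any number of bands, with a constant larger than $0.84\cdot\pi^2/\sqrt2$. For crystals with inversion symmetry we obtain the optimal constant $\pi^2/\sqrt2$. The latter result is a case of a sharp isoperimetric inequality between the quantum volume and the axion angle. The proofs study mass-minimizing cycles in Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

The occupied states of a topological insulator cannot be independent of the momentum. Their variation is measured by the quantum metric, which enters the spread of Wannier functions, optical sum rules and the superfluid weight of flat bands. A basic problem is to determine how small this metric can be in a given topological phase.

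For integer invariants, the answer comes from pointwise inequalities. The Berry curvature is dominated by the area element of the quantum metric, so the Chern number bounds the area of the Brillouin zone from below \cite{R14,OM21}. The same mechanism applies to winding numbers and higher Chern numbers \cite{MZG22,P26,LJY26}.

A $\Z_2$-index is not the integral of a gauge-invariant density, so it requires other tools. In two dimensions, Yu--Herzog-Arbeitman--Bernevig \cite{YHB25} obtained the optimal bound using Wilson loops. In three dimensions, the strong Fu--Kane--Mele index $\nu$ \cite{FKM07} was first shown to bound the quantum volume $\VV$ in Dirac models \cite{LJQY26}. Wu--Yan \cite{WY26} then proved that
\begin{equation}\label{eq-WY}
\nu=1\quad\Longrightarrow\quad \VV\geq\frac{\pi^2}{\sqrt2}=6.978\ldots
\end{equation}
for all insulators with two occupied and two empty bands. Their proof uses that both band spaces have rank two, and they left open the case of arbitrarily many bands. To our knowledge, no positive lower bound was known in that generality. We show that for any number of bands,
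\begin{equation}\label{eq-intro}
\nu=1\quad\Longrightarrow\quad \VV\geq
\begin{cases}
5.869 & \text{in general},\\
\pi^2/\sqrt2 & \text{if the crystal has inversion symmetry}.
\end{cases}
\end{equation}
The second constant is optimal. We do not prove \eqref{eq-WY} without inversion symmetry; see Remark \ref{rmk-gap}.

\subsection{Bloch projectors}
Let $\T^3=\R^3/2\pi\Z^3$, and let $\Gr$ be the manifold of orthogonal projectors of rank $n\geq 1$ on $\C^N$. As in \cite{WY26}, we use an orbital basis in which the Bloch Hamiltonian is periodic.

\begin{definition}
A \textit{Bloch projector} is a smooth map $P:\T^3\to\Gr$. Its \textit{quantum metric} and \textit{quantum volume} are
\[
g_{ij}=\tfrac12\Tr(\partial_iP\,\partial_jP),\qquad \VV(P)=\int_{\T^3}\sqrt{\det g}\;dk.
\]
\end{definition}

There are $n$ occupied and $N-n$ empty bands. Adding constant empty bands changes none of the quantities below, so we always assume $N-n\geq2$.

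A \textit{frame} of $P$ is a smooth periodic family of isometries $u(k):\C^n\to\C^N$ with $uu^*=P$. Frames exist if and only if the three Chern numbers of $P$ vanish.

\begin{definition}
Let $u$ be a frame of $P$ and $A=u^*du$. The \textit{axion angle} \cite{QHZ08} and its \textit{Abelian part} are
\[
\theta(P)=\frac1{4\pi}\int_{\T^3}\Tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big),\qquad
\theta_{\ab}(P)=\frac1{4\pi}\int_{\T^3}\Tr A\wedge d\Tr A .
\]
Modulo $2\pi$, they do not depend on the frame.
\end{definition}

\subsection{Symmetries}
\begin{definition}
We say that a Bloch projector $P$ is:
\begin{itemize}
\item \textit{time-reversal invariant} if $\Theta P(k)\Theta^{-1}=P(-k)$ for an antiunitary $\Theta$ with $\Theta^2=-1$;
\item \textit{centrosymmetric} if, in addition, $IP(k)I=P(-k)$ for a unitary $I$ with $I^2=1$ and $I\Theta=\Theta I$;
\item \textit{$\mathcal{PT}$-symmetric} if $JP(k)J^{-1}=P(k)$ for an antiunitary $J$ with $J^2=-1$.
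\end{itemize}
The operators $\Theta$, $I$, $J$ are independent of $k$.
\end{definition}

In each case the Chern numbers vanish, and $n$ is even by Kramers' theorem. A centrosymmetric projector is $\mathcal{PT}$-symmetric with $J=I\Theta$.

A time-reversal invariant $P$ has a strong index $\nu(P)\in\{0,1\}$. We only need the identity
\begin{equation}\label{eq-theta-nu}
\theta(P)=\pi\,\nu(P)\mod 2\pi .
\end{equation}
It is due to \cite{QHZ08,WQZ10}; see \cite{FM13} and \cite[Proposition 2]{G17} for rigorous proofs. In contrast, $\mathcal{PT}$-symmetry alone does not quantize $\theta$.

\subsection{Main results}
Set $R=\pi/(2\sqrt2)$, $b=(\sqrt5-1)^{1/2}$ and
\begin{equation}\label{eq-Vstar}
\VV_*=8\pi\int_0^R\frac{\sin(2r)\sin(br)}{2b}\,dr
=\frac{2\pi}{b}\left(\frac{\sin((2-b)R)}{2-b}-\frac{\sin((2+b)R)}{2+b}\right)=5.869\ldots
\end{equation}

\begin{theorem}\label{thm-1}
Let $P$ be a time-reversal invariant Bloch projector, with any number of occupied and empty bands. If $\nu(P)=1$, then $\VV(P)\geq\VV_*$.
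\end{theorem}

Our second result concerns all values of the axion angle. Let
\begin{equation}\label{eq-tau}
\tau(\rho)=\frac34\int_0^\rho\sin^3s\,ds=\frac{2-3\cos\rho+\cos^3\rho}{4},\qquad \rho\in[0,\pi].
\end{equation}
This is the fraction of a round $4$-sphere covered by a cap of angular radius $\rho$.

\begin{theorem}\label{thm-2}
Let $P$ be a Bloch projector with vanishing Chern numbers, and let $\rho\in[0,\pi]$.
\begin{enumerate}
\item[(a)] If $P$ is $\mathcal{PT}$-symmetric and $\theta(P)=2\pi\tau(\rho)$ modulo $2\pi$, then
\[
\VV(P)\geq\frac{\pi^2}{\sqrt2}\,\sin^3\rho .
\]
Equality is attained for every $\rho$ and all even $n\geq 2$, $N-n\geq2$.
\item[(b)] With no symmetry assumption, if $\theta(P)-\theta_{\ab}(P)=2\pi\tau(\rho)$ modulo $2\pi$, then
\[
\VV(P)\geq\frac{\pi^2}{4}\,\sin^3\rho .
\]
\end{enumerate}
\end{theorem}

Since $\tau(\pi/2)=1/2$, part (a) and \eqref{eq-theta-nu} answer the question of Wu--Yan for centrosymmetric crystals.

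\begin{corollary}\label{cor-1}
Let $P$ be a centrosymmetric Bloch projector, with any number of occupied and empty bands. If $\nu(P)=1$, then $\VV(P)\geq\pi^2/\sqrt2$. This constant is attained.
\end{corollary}

Wu--Yan also treat four-band axion insulators protected by a symmetry that reverses the orientation of $\T^3$. Such insulators have $\theta=\pi$ and $\theta_{\ab}=0$, so part (b) gives $\VV\geq\pi^2/4$ for them with any number of bands. The term $\theta_{\ab}$ cannot be dropped: Hopf insulators can have $\theta=\pi$ and $\VV=0$ \cite[\S V]{WY26}. A one-dimensional relative of Theorem \ref{thm-2}, which compares the length of a loop with its Berry phase, appears in \cite{PZ26}.

\begin{remark}\label{rmk-gap}
Our results place the infimum of $\VV$ over all strong topological insulators between $\VV_*$ and $\pi^2/\sqrt2$. The ratio of these numbers exceeds $0.84$. We expect the infimum to be $\pi^2/\sqrt2$, but this remains open.
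\end{remark}

\subsection{Strategy of proofs}
We regard $P$ as a three-dimensional cycle in $\Gr$, of mass at most $\VV(P)$. The angle $\theta-\theta_{\ab}$ extends continuously to all integral cycles. We can therefore replace $P$ by a minimizer, which satisfies an Euler--Lagrange equation. Theorem \ref{thm-1} then splits into a topological and a geometric statement. The terminology is recalled in \S\ref{sec-2}.

\begin{theorem}\label{thm-3}
Under the assumptions of Theorem \ref{thm-1}, there is a stationary cycle $T$ in $\Gr$ with $\Mass(T)\leq\VV(P)$, whose support contains two points at distance at least $2R=\pi/\sqrt2$.
\end{theorem}

These points are a projector $p$ and its time reversal $q$. The index forces $\Ran p\cap\ker q\neq0$ for some $p\in\supp T$. A parity argument shows that this space then has dimension at least two, which improves the distance from $\pi/2$ to $\pi/\sqrt2$.

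\begin{theorem}\label{thm-4}
If $T$ is a stationary cycle in $\Gr$ and $p\in\supp T$, then the mass of $T$ in the ball $\Bb_R(p)$ is at least $\VV_*/2$.
\end{theorem}

This is a version of the classical monotonicity formula for minimal surfaces, adapted to the curvature of $\Gr$. The balls of radius $R$ around the two points of Theorem \ref{thm-3} are disjoint, so Theorems \ref{thm-3} and \ref{thm-4} imply Theorem \ref{thm-1}.

For Theorem \ref{thm-2} we follow Almgren's approach to isoperimetric inequalities \cite{A86}; see also \cite{K92}. A cycle that violates the inequality as much as possible has small mean curvature, and a closed surface with small mean curvature has large volume. Under $\mathcal{PT}$-symmetry, Kramers degeneracy makes each estimate sharp.

\subsection{Structure of the paper}
\begin{itemize}
\item In \S\ref{sec-2}, we collect facts on Grassmannians and define the Chern--Simons invariant of a cycle.
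\item In \S\ref{sec-3}, we relate this invariant to the axion angle and study time reversal.
\item In \S\ref{sec-4}, \S\ref{sec-5} and \S\ref{sec-6}, we prove Theorems \ref{thm-3}, \ref{thm-4} and \ref{thm-2}, respectively.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $\|B\|$ and $|B|$ are the operator and Hilbert--Schmidt norms of a map $B:\Ran Q\to\ker Q$.
\item $\Herm$ is the space of Hermitian $N\times N$ matrices, with the Euclidean norm $|X|^2=\frac12\Tr X^2$. We give $\Gr\subset\Herm$ the induced metric, whose pullback by $P$ is $g$.
\item $d$ is the geodesic distance on $\Gr$, and $\Bb_r(p)$ is the open geodesic ball.
\item $\sigma(Q)=\Theta Q\Theta^{-1}$. This is an isometric involution of $\Gr$.
\item $\Gr_J=\{Q\in\Gr: JQJ^{-1}=Q\}$. This is a quaternionic Grassmannian.
\end{itemize}

\section{General theory of cycles in Grassmannians}\label{sec-2}

In this section $M$ is either $\Gr$ or $\Gr_J$, and we set
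\begin{equation}\label{eq-ell}
\ell=\tfrac12\ \text{ if }M=\Gr,\qquad \ell=\tfrac1{\sqrt2}\ \text{ if }M=\Gr_J.
\end{equation}

\subsection{Geodesics and curvature}
A tangent vector to $\Gr$ at $Q$ has the form $X=B+B^*$ with $B:\Ran Q\to\ker Q$. We identify $X$ with $B$; their norms agree. The corresponding geodesic is $t\mapsto e^{t(B-B^*)}Qe^{-t(B-B^*)}$. If $Q\in\Gr_J$, then $B$ is tangent to $\Gr_J$ exactly when it commutes with $J$, and in that case the geodesic stays in $\Gr_J$. Differentiating twice, we find the second fundamental form of $M$ in $\Herm$:
\begin{equation}\label{eq-II}
\II(B,B)=2(BB^*-B^*B).
\end{equation}

Let $D=(B^*B)^{1/2}$. For $x\in\Ran Q$ we have $e^{B-B^*}x=(\cos D)x+B\frac{\sin D}{D}x$. Hence
\begin{equation}\label{eq-cos}
Q\exp_Q(B)\,Q=\cos^2D\quad\text{on }\Ran Q.
\end{equation}
If $\|B\|<\pi/2$, the range of $\exp_Q(B)$ is the graph of $B\frac{\tan D}{D}$, and $B$ depends smoothly on this graph. So the injectivity radius of $\Gr$ is at least $\pi/2$.

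\begin{lemma}\label{lem-curv}
Let $B$ be a unit tangent vector to $\Gr$, and let $\kappa_1\geq\kappa_2\geq\dots$ be the eigenvalues of the curvature operator $C\mapsto \mathcal R(C,B)B$ on $B^\perp$. Then all $\kappa_i$ are non-negative, and
\[
\kappa_1\leq4,\qquad\kappa_2\leq2,\qquad\kappa_1+\kappa_2\leq4+b^2 .
\]
\end{lemma}

\begin{proof}
The Gauss equation and \eqref{eq-II} give
\[
\mathcal R(C,B)B=BB^*C+CB^*B-2BC^*B .
\]
Choose bases in which $B$ is diagonal, with entries $s_1\geq s_2\geq\dots\geq0$, and extend this list by zeros. The $(i,j)$ entry of the right-hand side is $(s_i^2+s_j^2)C_{ij}-2s_is_j\overline{C_{ji}}$. Thus the $i$-th diagonal entry contributes the eigenvalues $0$ and $4s_i^2$, once each. The off-diagonal entries contribute eigenvalues $(s_i\pm s_j)^2$ with $i\neq j$.

Consequently $\kappa_1=4s_1^2$ and $\kappa_2\leq(s_1+s_2)^2$. Since $s_1^2+s_2^2\leq1$, the first two bounds follow. Finally, the quadratic form $4s_1^2+(s_1+s_2)^2$ has largest eigenvalue $3+\sqrt5=4+b^2$.
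\end{proof}

The Berry curvature of the tautological bundle is $F=Q\,dQ\wedge dQ\,Q$; explicitly, $F(B,C)=B^*C-C^*B$. The second Chern form
\[
c_2=\frac1{8\pi^2}\big(\Tr(F\wedge F)-\Tr F\wedge\Tr F\big)
\]
is real, closed, and has integer periods. Pointwise bounds on such forms are classical in calibrated geometry \cite{GMM95}; see \cite{LJQY26} for Kramers-degenerate bands. We prove the version that we need.

\begin{lemma}\label{lem-comass}
For unit tangent vectors $B,B_1,\dots,B_4$ at a point of $M$,
\[
|\II(B,B)|\leq\frac1\ell,\qquad |c_2(B_1,B_2,B_3,B_4)|\leq\frac{3}{8\pi^2\ell^4}.
\]
Moreover, $\Tr F$ vanishes on $\Gr_J$.
\end{lemma}

\begin{proof}
\textbf{1.} If $B$ commutes with $J$, then so does $B^*B$, whose eigenvalues therefore have even multiplicity. Hence a unit tangent vector satisfies $\|B\|^2\leq1/2$ on $\Gr_J$, and $\|B\|\leq1$ on $\Gr$. In both cases $2\|B\|\leq1/\ell$. By \eqref{eq-II},
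\[
|\II(B,B)|^2=4\Tr\big((B^*B)^2\big)\leq4\|B\|^2\leq\ell^{-2}.
\]

\textbf{2.} Let $F_{ij}=F(B_i,B_j)$. Its Hilbert--Schmidt norm is at most $2\|B_i\|\,|B_j|\leq1/\ell$, and $|\Tr F_{ij}|\leq2$. On $\Gr_J$, the matrix $F_{ij}$ is anti-Hermitian and commutes with $J$. Its trace is then both imaginary and real, so it vanishes.

The number $4\pi^2c_2(B_1,\dots,B_4)$ is a sum of three terms $\pm\big(\Tr(F_{ij}F_{kl})-\Tr F_{ij}\Tr F_{kl}\big)$. Its modulus is at most $3(4+4)=24$ on $\Gr$, and at most $3\cdot2=6$ on $\Gr_J$. In both cases this bound equals $3/(2\ell^4)$.
\end{proof}

\subsection{Integral cycles}
By a \textit{cycle} in $M$ we mean a three-dimensional integral current $T$, supported in $M$, with $\partial T=0$. We write $\mu_T$ for its volume measure, counted with multiplicity, and $\Mass(T)=\mu_T(M)$ for its mass. At $\mu_T$-almost every point, $T$ has a tangent plane, with an oriented orthonormal basis $e_1,e_2,e_3$. For a vector field $Y$, we set
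\[
\dv_TY=\sum_{i=1}^3\lr{\partial_{e_i}Y,e_i},\qquad \delta T(Y)=\int\dv_TY\,d\mu_T ,
\]
and we let $Y^\perp$ be the component of $Y$ orthogonal to $e_1,e_2,e_3$.

If $X$ is tangent to $M$ and has flow $\phi_t$, then $\delta T(X)=\frac{d}{dt}\big|_{t=0}\Mass(\phi_{t\#}T)$. We call $T$ \textit{stationary} if $\delta T(X)=0$ for all such smooth $X$. If $Y=X+Y_0$, with $X$ tangent and $Y_0$ normal to $M$, then $\dv_TY_0=-\sum_i\lr{Y_0,\II(e_i,e_i)}$. So Lemma \ref{lem-comass} gives
\begin{equation}\label{eq-ambient}
|\delta T(Y)|\leq|\delta T(X)|+\frac3\ell\int|Y_0|\,d\mu_T .
\end{equation}

We use four standard results.
\begin{enumerate}
\item[(G1)] \textit{Homology} \cite{FF60}. Integral currents compute the integer homology of $M$. In particular, every cycle in $M$ bounds an integral current in $M$, because $M$ has a cell decomposition without odd-dimensional cells.
\item[(G2)] \textit{Compactness} \cite[4.2.17, 4.4.2]{F69}. Every sequence of cycles in $M$ with bounded mass has a subsequence $T_j$ for which there are a cycle $T$ and integral currents $S_j$ in $M$ with
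\[
T_j-T=\partial S_j,\qquad\Mass(S_j)\to0,\qquad\Mass(T)\leq\liminf\Mass(T_j).
\]
\item[(G3)] \textit{Density} \cite[\S17]{S83}. If $|\delta T(Y)|\leq C\int|Y|\,d\mu_T$ for all smooth fields $Y$ on $\Herm$, then
\[
\liminf_{\varepsilon\to0}\ \varepsilon^{-3}\mu_T\big(\Bb_\varepsilon(p)\big)\geq\frac{4\pi}3\qquad\text{for every }p\in\supp T.
\]
\item[(G4)] \textit{Almgren's inequality} \cite{A86}; see also \cite{Sa20}. If $T\neq0$, $h>0$ and $|\delta T(Y)|\leq h\int|Y^\perp|\,d\mu_T$ for all smooth fields $Y$ on $\Herm$, then $\Mass(T)\geq2\pi^2(3/h)^3$.
\end{enumerate}
The bound in (G4) is the volume of the round $3$-sphere with mean curvature $h$. It holds in Euclidean spaces of any dimension.

\subsection{The Chern--Simons invariant}
The following is the Cheeger--Simons character \cite{CS85} of $c_2$, evaluated on integral cycles.

\begin{definition}
For a cycle $T$ in $M$, we set $\chi(T)=S(c_2)\in\R/\Z$, where $S$ is any integral current in $M$ with $\partial S=T$.
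\end{definition}

This is well-defined by (G1), since $c_2$ has integer periods. For a cycle in $\Gr_J$, the values computed in $\Gr_J$ and in $\Gr$ agree. In the setting of (G2), we have $\chi(T_j)-\chi(T)=S_j(c_2)\to0$.

If $h_t$ is a smooth homotopy with $h_0=\mathrm{id}$, then $h_{t\#}T-T$ is the boundary of $h_\#([0,t]\times T)$. Therefore
\begin{equation}\label{eq-homotopy}
\chi(h_{t\#}T)-\chi(T)=h_\#\big([0,t]\times T\big)(c_2).
\end{equation}
For the flow $\phi_t$ of a field $X$ tangent to $M$, this formula and Lemma \ref{lem-comass} give
\begin{equation}\label{eq-dchi}
\left|\frac{d}{dt}\Big|_{t=0}\chi(\phi_{t\#}T)\right|=\left|\int c_2(X,e_1,e_2,e_3)\,d\mu_T\right|\leq\frac3{8\pi^2\ell^4}\int|X^\perp|\,d\mu_T .
\end{equation}

\section{Cycles of Bloch projectors}\label{sec-3}

A Bloch projector $P$ defines the cycle $T_P=P_\#[\T^3]$. By the area formula, $\Mass(T_P)\leq\VV(P)$.

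\subsection{The axion angle}
Conjugation by an antiunitary conjugates traces. As $\Tr F$ is imaginary and $c_2$ is real,
\begin{equation}\label{eq-sigma}
\sigma^*\Tr F=-\Tr F,\qquad\sigma^*c_2=c_2 .
\end{equation}
The combination $\theta-\theta_{\ab}$, and the vanishing of $\theta_{\ab}$ under time reversal, are also used in \cite{WY26}.

\begin{lemma}\label{lem-axion}
If $P$ has a frame, then $2\pi\chi(T_P)=\theta(P)-\theta_{\ab}(P)$ modulo $2\pi$. If $P$ is time-reversal invariant or $\mathcal{PT}$-symmetric, then $\theta_{\ab}(P)=0$.
\end{lemma}

\begin{proof}
\textbf{1.} Let $\mathrm{St}$ be the Stiefel manifold of isometries $w:\C^n\to\C^N$, with projection $\varpi(w)=ww^*$ to $\Gr$. The form $\alpha=w^*dw$ satisfies $d\alpha+\alpha\wedge\alpha=w^*(\varpi^*F)w$. Hence $\varpi^*c_2=d\eta$, where
\[
8\pi^2\eta=\Tr\Big(\alpha\wedge d\alpha+\frac23\alpha\wedge\alpha\wedge\alpha\Big)-\Tr\alpha\wedge d\Tr\alpha .
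\]
The manifold $\mathrm{St}$ is $2(N-n)$-connected and $N-n\geq2$. So for a frame $u$, we can write $u_\#[\T^3]=\partial S$ in $\mathrm{St}$. Then $T_P=\partial(\varpi_\#S)$, and
\[
\chi(T_P)=S(d\eta)=\int_{\T^3}u^*\eta=\frac{\theta(P)-\theta_{\ab}(P)}{2\pi}.
\]

\textbf{2.} Let $a=\Tr A$, so that $da=P^*\Tr F$. In the $\mathcal{PT}$-symmetric case, $da=0$ by Lemma \ref{lem-comass}.

In the time-reversal invariant case, let $\iota(k)=-k$. By \eqref{eq-sigma}, $\iota^*da=-da$. Thus $\iota^*a=-a+a_0$ with $a_0$ closed. Since $\iota$ reverses the orientation,
\[
\int a\wedge da=-\int\iota^*(a\wedge da)=-\int a\wedge da+\int a_0\wedge da .
\]
The last integral vanishes by Stokes' theorem, so $\theta_{\ab}(P)=0$.
\end{proof}

\subsection{Odd cycles}
We say that a cycle $T$ in $\Gr$ is \textit{odd} if $\sigma_\#T=-T$. If $P$ is time-reversal invariant, then $\sigma\circ P=P\circ\iota$, so $T_P$ is odd.

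\begin{lemma}[Homotopy stability]\label{lem-stab}
Let $T$ be an odd cycle, and let $U$ be a $\sigma$-invariant open neighborhood of $\supp T$. Let $h_t:U\to\Gr$ be a smooth homotopy with $h_0=\mathrm{id}$ and $h_t\circ\sigma=\sigma\circ h_t$. Then $h_{t\#}T$ is odd, and $\chi(h_{t\#}T)=\chi(T)$.
\end{lemma}

\begin{proof}
The first claim is immediate. The current $S=h_\#([0,t]\times T)$ also satisfies $\sigma_\#S=-S$. By \eqref{eq-sigma}, $S(c_2)=(\sigma_\#S)(c_2)=-S(c_2)$. We conclude with \eqref{eq-homotopy}.
\end{proof}

\subsection{A projector and its time reversal}
Define
\[
Z=\big\{Q\in\Gr:\ \Ran Q\cap\ker\sigma(Q)\neq0\big\}.
\]
For two projectors $Q,Q'$, the eigenspaces of $Q-Q'$ at $1$ and $-1$ are $\Ran Q\cap\ker Q'$ and $\ker Q\cap\Ran Q'$; see \cite{ASS94}. When $Q'=\sigma(Q)$, they are exchanged by $\Theta$. Hence
\[
\Gr\setminus Z=\{Q:\ \|Q-\sigma(Q)\|<1\},
\]
and this set is open and $\sigma$-invariant.

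\begin{lemma}\label{lem-meet}
If an odd cycle $T$ is supported in $\Gr\setminus Z$, then $\chi(T)=0$.
\end{lemma}

\begin{proof}
For $Q\notin Z$ and $0\leq t\leq1/2$, let $H_t=(1-t)(2Q-1)+t(2\sigma(Q)-1)$. Expanding the square gives
\[
H_t^2=1-4t(1-t)\big(Q-\sigma(Q)\big)^2>0 .
\]
So the positive spectral projector $h_t(Q)$ of $H_t$ is smooth in $(t,Q)$ and has rank $n$. It satisfies $h_0=\mathrm{id}$ and $h_t\circ\sigma=\sigma\circ h_t$. By Lemma \ref{lem-stab}, the cycle $T'=(h_{1/2})_\#T$ is odd and $\chi(T')=\chi(T)$.

Now $H_{1/2}$ commutes with $\Theta$, so $\sigma\circ h_{1/2}=h_{1/2}$. Thus $T'=\sigma_\#T'=-T'$. It follows that $T'=0$ and $\chi(T)=0$.
\end{proof}

\begin{lemma}[Parity]\label{lem-parity}
Assume that $n$ is even. Then $\Ran Q\cap\ker\sigma(Q)$ has even dimension for every $Q\in\Gr$. If $Q\in Z$, then $d(Q,\sigma(Q))\geq\pi/\sqrt2$.
\end{lemma}

\begin{proof}
\textbf{1.} We take inner products antilinear in the first variable. The form $(x,y)\mapsto\lr{\Theta x,y}$ on $\Ran Q$ is then bilinear. It is skew-symmetric, because $\lr{\Theta x,y}=\lr{\Theta y,\Theta^2x}=-\lr{\Theta y,x}$. Its rank is therefore even, and so is the dimension of its kernel. This kernel is
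\[
\Ran Q\cap(\Theta\Ran Q)^\perp=\Ran Q\cap\ker\sigma(Q).
\]

\textbf{2.} Let $Q\in Z$, and write $\sigma(Q)=\exp_Q(B)$ with $|B|=d(Q,\sigma(Q))$. By Step 1 and \eqref{eq-cos}, the kernel of $\cos D$ has dimension at least two. So at least two singular values of $B$ are $\geq\pi/2$, and $|B|^2\geq\pi^2/2$.
\end{proof}

\section{Proof of Theorem \ref{thm-3}}\label{sec-4}

\begin{proof}
\textbf{1.} Let $\mathcal C$ be the set of odd cycles $T$ in $\Gr$ with $\chi(T)=1/2$. By Lemma \ref{lem-axion} and \eqref{eq-theta-nu}, it contains $T_P$. Both conditions defining $\mathcal C$ pass to the limit in (G2). Hence there is $T\in\mathcal C$ of least mass, and $\Mass(T)\leq\VV(P)$.

\textbf{2.} We claim that $T$ is stationary. Let $X$ be a smooth vector field on $\Gr$. The field $X'=X+\sigma_*X$ is $\sigma$-invariant, so its flow preserves $\mathcal C$ by Lemma \ref{lem-stab}. Minimality gives $\delta T(X')=0$.

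The first variation does not depend on the orientation of $T$, and $\sigma$ is an isometry with $\sigma_\#T=-T$. Therefore $\delta T(\sigma_*X)=\delta T(X)$, and $\delta T(X)=\frac12\delta T(X')=0$.

\textbf{3.} Since $\chi(T)\neq0$, Lemma \ref{lem-meet} provides a point $p\in\supp T\cap Z$. As $T$ is odd, $\sigma(p)$ also lies in $\supp T$. By Lemma \ref{lem-parity}, $d(p,\sigma(p))\geq\pi/\sqrt2$.
\end{proof}

\section{Proof of Theorem \ref{thm-4}}\label{sec-5}

\begin{proof}
\textbf{1.} Let $r=d(p,\cdot)$. It is smooth on $\Bb_R(p)\setminus\{p\}$, because $R<\pi/2$. Since $\Gr$ is a symmetric space, the Hessian of $r$ on $(\nabla r)^\perp$ has the eigenvalues
\[
\psi(\kappa_i),\qquad\text{where }\ \psi(\kappa)=\sqrt\kappa\cot(r\sqrt\kappa)=\frac1r-\sum_{m\geq1}\frac{2\kappa r}{m^2\pi^2-\kappa r^2}.
\]
Here the $\kappa_i$ are those of Lemma \ref{lem-curv}, with $B=\nabla r$. The series shows that $\psi$ is decreasing and concave on $[0,4]$.

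Let $j(r)=\sin(2r)\sin(br)/(2b)$. We claim that
\begin{equation}\label{eq-hess}
\psi(\kappa_1)+\psi(\kappa_2)\geq\psi(4)+\psi(b^2)=\frac{j'(r)}{j(r)},\qquad\psi(\kappa_3)\geq0 .
\end{equation}
If $\kappa_2\leq b^2$, the first inequality follows from monotonicity. Otherwise, $\kappa_2$ and $4+b^2-\kappa_2$ both lie in $[b^2,4]$, and $\kappa_1\leq4+b^2-\kappa_2$. Monotonicity and concavity then give
\[
\psi(\kappa_1)+\psi(\kappa_2)\geq\psi(4+b^2-\kappa_2)+\psi(\kappa_2)\geq\psi(4)+\psi(b^2).
\]
The second inequality in \eqref{eq-hess} holds because $r\sqrt{\kappa_3}\leq R\sqrt2=\pi/2$.

\textbf{2.} Fix $0<R'<R$. For $0<r\leq R'$, define
\[
v(r)=\frac1{j(r)}\int_r^{R'}j(s)\,ds=\int_0^{R'-r}\frac{j(r+s)}{j(r)}\,ds .
\]
Then $v\geq0$ and $-v'=1+vj'/j$. The function $j$ is log-concave, so the last integrand is non-increasing in $r$. Hence $v'\leq0$.

Let $X=-v(r)\nabla r$. Its covariant derivative is symmetric, with eigenvalues $-v'$ and $-v\psi(\kappa_i)$. Its trace over any $3$-plane is at most the sum of the three largest eigenvalues. By \eqref{eq-hess}, a sum of three eigenvalues that includes $-v'$ is at most $-v'-vj'/j=1$. A sum that does not include $-v'$ is at most $-vj'/j=1+v'\leq1$. We conclude that
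\begin{equation}\label{eq-div}
\dv_TX\leq1\qquad\text{for }0<r<R'.
\end{equation}

\textbf{3.} Choose $R'$ and $0<\varepsilon<R'$ so that the spheres $\{r=R'\}$ and $\{r=\varepsilon\}$ have zero $\mu_T$-measure. This excludes only countably many radii. Let
\[
X_\varepsilon=
\begin{cases}
-\varepsilon^{-1}v(\varepsilon)\,r\nabla r,& r\leq\varepsilon,\\
X,&\varepsilon\leq r\leq R',\\
0,& r\geq R'.
\end{cases}
\]
This field is Lipschitz, and it is smooth away from the two spheres. Smoothing its radial profile near $\varepsilon$ and $R'$, and using dominated convergence, we deduce from stationarity that $\int\dv_TX_\varepsilon\,d\mu_T=0$. Moreover, $\dv_T(r\nabla r)=3+O(r^2)$. Together with \eqref{eq-div}, this gives
\[
\mu_T\big(\Bb_R(p)\big)\geq\big(3+O(\varepsilon^2)\big)\,\frac{v(\varepsilon)}{\varepsilon}\,\mu_T\big(\Bb_\varepsilon(p)\big).
\]

\textbf{4.} Since $j(\varepsilon)\sim\varepsilon^2$, we have $\varepsilon^2v(\varepsilon)\to\int_0^{R'}j$ as $\varepsilon\to0$. By \eqref{eq-ambient}, the density bound (G3) applies to $T$. Hence $\mu_T(\Bb_R(p))\geq4\pi\int_0^{R'}j$. Letting $R'\to R$ and recalling \eqref{eq-Vstar}, we obtain $\mu_T(\Bb_R(p))\geq\VV_*/2$.
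\end{proof}

This also completes the proof of Theorem \ref{thm-1}.

\section{Proof of Theorem \ref{thm-2}}\label{sec-6}

\subsection{The inequalities}
Take $M=\Gr_J$ for part (a) and $M=\Gr$ for part (b), with $\ell$ as in \eqref{eq-ell}. Define $\Lambda:\R/\Z\to[0,\infty)$ by
\[
\Lambda\big(\tau(\rho)\big)=2\pi^2\ell^3\sin^3\rho,\qquad\rho\in[0,\pi].
\]
The prefactor is $\pi^2/\sqrt2$ in case (a) and $\pi^2/4$ in case (b). The function $\Lambda$ is continuous and vanishes at $0$. Elsewhere it is smooth, and \eqref{eq-tau} gives
\begin{equation}\label{eq-dLambda}
\Lambda'\big(\tau(\rho)\big)=8\pi^2\ell^3\cot\rho .
\end{equation}
By Lemma \ref{lem-axion}, both inequalities of Theorem \ref{thm-2} follow from the next lemma, applied to $T_P$.

\begin{lemma}
Every cycle $T$ in $M$ satisfies $\Mass(T)\geq\Lambda(\chi(T))$.
\end{lemma}

\begin{proof}
\textbf{1.} Suppose that $\mathcal F(T)=\Mass(T)-\Lambda(\chi(T))$ takes a negative value. Since $\Lambda$ is bounded, minimizing sequences have bounded mass. By (G2), $\mathcal F$ has a minimizer $T$, and $\mathcal F(T)<0$. In particular, $\chi(T)\neq0$. Thus $T\neq0$, and $\chi(T)=\tau(\rho)$ for some $\rho\in(0,\pi)$.

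\textbf{2.} Let $X$ be tangent to $M$, with flow $\phi_t$. The derivative of $\mathcal F(\phi_{t\#}T)$ vanishes at $t=0$. By \eqref{eq-dchi} and \eqref{eq-dLambda},
\[
|\delta T(X)|\leq\frac3\ell\,|\cot\rho|\int|X^\perp|\,d\mu_T .
\]
Now let $Y=X+Y_0$ be any smooth field on $\Herm$, decomposed as in \eqref{eq-ambient}. We have $|Y^\perp|^2=|X^\perp|^2+|Y_0|^2$. The Cauchy--Schwarz inequality gives
\[
|\delta T(Y)|\leq\frac3\ell\int\big(|\cot\rho|\,|X^\perp|+|Y_0|\big)\,d\mu_T\leq\frac3{\ell\sin\rho}\int|Y^\perp|\,d\mu_T .
\]

\textbf{3.} By (G4), $\Mass(T)\geq2\pi^2(\ell\sin\rho)^3=\Lambda(\chi(T))$. This contradicts $\mathcal F(T)<0$.
\end{proof}

\subsection{Sharpness}
It remains to prove the equality statements in Theorem \ref{thm-2}(a) and Corollary \ref{cor-1}. Adding constant Kramers pairs of occupied or empty bands changes neither $\VV$ nor $\theta$, so we take $n=2$ and $N=4$.

Let $\Gamma_1,\dots,\Gamma_5$ be anticommuting Hermitian involutions of $\C^4$ that commute with $J$. The map
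\[
x\in S^4\ \longmapsto\ \tfrac12\Big(1+\sum_ix_i\Gamma_i\Big)
\]
identifies $\Gr_J$ with a round sphere of radius $1/\sqrt2$. The restriction of $c_2$ is invariant under rotations. It has integral $\pm1$, because the tautological bundle is the quaternionic Hopf bundle.

Let $f$ be smooth and non-decreasing, with $f=0$ near $0$ and $f=\pi$ on $[1,\infty)$. For $k\in[-\pi,\pi]^3$, let $P(k)$ correspond to
\[
x(k)=\Big(\sin\rho\,\cos f(|k|),\ \ \sin\rho\,\sin f(|k|)\,\frac k{|k|},\ \ \cos\rho\Big)\in S^4 .
\]
For $0<\rho<\pi$, this map covers almost every point of the $3$-sphere $\{x_5=\cos\rho\}$ exactly once. For $\rho\in\{0,\pi\}$ it is constant. Hence
\[
\VV(P)=\frac{\pi^2}{\sqrt2}\sin^3\rho,\qquad\chi(T_P)=\pm\tau(\rho).
\]
Replacing $k$ by $-k$ changes the sign of $\chi(T_P)$. By Lemma \ref{lem-axion}, equality is therefore attained in Theorem \ref{thm-2}(a).

When $\rho=\pi/2$, this projector is centrosymmetric, with $I=\Gamma_1$ and $\Theta=\Gamma_1J$. It has $\theta=\pi$, hence $\nu=1$, so it attains the bound of Corollary \ref{cor-1}. An example with finite-range hopping is given in \cite[\S III]{WY26}. \qed

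\begin{thebibliography}{WQZ10}

\bibitem[A86]{A86} F. Almgren, \textit{Optimal isoperimetric inequalities}, Indiana Univ. Math. J. \textbf{35} (1986), 451--547.

\bibitem[ASS94]{ASS94} J. Avron, R. Seiler and B. Simon, \textit{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem[CS85]{CS85} J. Cheeger and J. Simons, \textit{Differential characters and geometric invariants}, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 50--80.

\bibitem[F69]{F69} H. Federer, \textit{Geometric measure theory}, Springer, 1969.

\bibitem[FF60]{FF60} H. Federer and W. H. Fleming, \textit{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem[FKM07]{FKM07} L. Fu, C. L. Kane and E. J. Mele, \textit{Topological insulators in three dimensions}, Phys. Rev. Lett. \textbf{98} (2007), 106803.

\bibitem[FM13]{FM13} D. S. Freed and G. W. Moore, \textit{Twisted equivariant matter}, Ann. Henri Poincar\'e \textbf{14} (2013), 1927--2023.

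\bibitem[G17]{G17} K. Gawedzki, \textit{2d Fu--Kane--Mele invariant as Wess--Zumino action of the sewing matrix}, Lett. Math. Phys. \textbf{107} (2017), 733--755.

\bibitem[GMM95]{GMM95} H. Gluck, D. Mackenzie and F. Morgan, \textit{Volume-minimizing cycles in Grassmann manifolds}, Duke Math. J. \textbf{79} (1995), 335--404.

\bibitem[K92]{K92} B. Kleiner, \textit{An isoperimetric comparison theorem}, Invent. Math. \textbf{108} (1992), 37--47.

\bibitem[LJQY26]{LJQY26} H. Lim, J. Jung, Y. Qian and B.-J. Yang, \textit{Quaternion-K\"ahler geometry of time reversal symmetric crystals}, arXiv:2608.03178.

\bibitem[LJY26]{LJY26} H. Lim, J. Jung and B.-J. Yang, \textit{A periodic table of quantum geometric inequalities}, arXiv:2612.21554.

\bibitem[MZG22]{MZG22} B. Mera, A. Zhang and N. Goldman, \textit{Relating the topology of Dirac Hamiltonians to quantum geometry: when the quantum metric dictates Chern numbers and winding numbers}, SciPost Phys. \textbf{12} (2022), 018.

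\bibitem[OM21]{OM21} T. Ozawa and B. Mera, \textit{Relations between topology and the quantum metric for Chern insulators}, Phys. Rev. B \textbf{104} (2021), 045103.

\bibitem[P26]{P26} G. Palumbo, \textit{Quantum geometric bounds in topological matter from calibrated geometry}, arXiv:2612.06307.

\bibitem[PZ26]{PZ26} P. Pai and F. Zhang, \textit{Isoperimetric inequalities in quantum geometry}, Phys. Rev. Lett. \textbf{136} (2026), 116601.

\bibitem[QHZ08]{QHZ08} X.-L. Qi, T. L. Hughes and S.-C. Zhang, \textit{Topological field theory of time-reversal invariant insulators}, Phys. Rev. B \textbf{78} (2008), 195424.

\bibitem[R14]{R14} R. Roy, \textit{Band geometry of fractional topological insulators}, Phys. Rev. B \textbf{90} (2014), 165139.

\bibitem[Sa20]{Sa20} M. Santilli, \textit{Normal bundle and Almgren's geometric inequality for integral varifolds of bounded mean curvature}, Bull. Math. Sci. \textbf{10} (2020).

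\bibitem[S83]{S83} L. Simon, \textit{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem[WQZ10]{WQZ10} Z. Wang, X.-L. Qi and S.-C. Zhang, \textit{Equivalent topological invariants of topological insulators}, New J. Phys. \textbf{12} (2010), 065007.

\bibitem[WY26]{WY26} W. Wu and Z. Yan, \textit{Quantum geometric bound in 3D class-AII topological insulators}, arXiv:2612.40804.

\bibitem[YHB25]{YHB25} J. Yu, J. Herzog-Arbeitman and B. A. Bernevig, \textit{Universal Wilson loop bound of quantum geometry}, Phys. Rev. Lett. \textbf{135} (2025), 086401.

\end{thebibliography}

\end{document}
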